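# Asymptotic Completeness for the Schrödinger Equation in some Time Dependent Magnetic Fields: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo proved existence and asymptotic completeness of the wave operators, in $L^2$ and in $FH^2$, for the Schrödinger equation in $\mathbb R^3$ with a Coulomb gauge vector potential that decays like a free wave. We give a short self-contained proof under weaker assumptions. A sharp frequency cutoff replaces the equation by an ordinary differential equation. One Gronwall estimate bounds its solutions in $H^2$, and one scalar product identity gives both their convergence and the uniqueness of $L^2$ solutions. The same cutoff also recovers the convergence rates and the construction at the level of $FH^4$ due to those authors.

AMS Classification: Primary 35P25. Secondary 35B40, 35Q41.

Key words: Schrödinger equation, magnetic field, wave operators, Galerkin method.

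## 1. Introduction

We are concerned with the large time behaviour of the solutions of
$$i\partial_tu=-\tfrac12\Delta_Au,\qquad \Delta_A=(\nabla-iA)^2, \tag{1.1}$$
where $u$ is a complex function on $[1,\infty)\times\mathbb R^3$ and $A$ is a given real vector potential with $\nabla\cdot A=0$. When $A$ decays like a free wave, this is a linear model for scattering in the Maxwell–Schrödinger system [2]. It was studied by Ginibre and Velo in [1], and our aim is a short proof of their main result, Proposition 1.1 of [1].

Let $U(t)=e^{it\Delta/2}$ and $\widetilde u(t)=U(-t)u(t)$, and let $F$ be the unitary Fourier transform. Following [1], we introduce $(w_*,B_*)$ by
$$u(t,x)=(it)^{-3/2}e^{ix^2/2t}\,w_*(t,x/t),\qquad A(t,x)=t^{-1}B_*(t,x/t). \tag{1.2}$$
Then (1.1) is equivalent to
$$i\partial_tw_*=-(2t^2)^{-1}\Delta_{B_*}w_*-t^{-1}(x\cdot B_*)\,w_*, \tag{1.3}$$
and
$$F\widetilde u(t)=U(1/t)\,w_*(t). \tag{1.4}$$
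With $P=t\partial_t+x\cdot\nabla$, the result is the following.

**Proposition 1.1.** *Assume that $Z=A$ and $Z=x\cdot A$ both satisfy*
$$\sup_{t\ge1}\,t\|Z(t)\|_\infty<\infty,\qquad \int_1^\infty\|(P+1)Z(t)\|_3\,\frac{dt}{t}<\infty. \tag{1.5}$$

*(1) Let $X$ be $L^2$ or $FH^2$. If $u$ solves (1.1) and $\widetilde u\in\mathcal C([1,\infty),X)$, then $\widetilde u(t)$ has a limit $u_+$ in $X$ as $t\to\infty$. Every $u_+\in X$ arises from exactly one such solution.*

*(2) Let $X$ be $L^2$ or $H^2$. If $w_*\in\mathcal C([1,\infty),X)$ solves (1.3), then $w_*(t)$ has a limit $w_+$ in $X$ as $t\to\infty$. Every $w_+\in X$ arises from exactly one such solution.*

The same conclusions are obtained in [1] under the assumption
$$\|P^j\partial_x^\alpha A\|_r+\|P^j(x\cdot A)\|_r\le Ct^{-1+2/r},\qquad j+|\alpha|\le1,\quad 2\le r\le\infty. \tag{1.6}$$
The cases $\alpha=0$, $r=3,\infty$ of (1.6) already imply (1.5). In particular we need no bound on $\nabla A$.

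We take from [1] the pseudoconformal inversion, which reduces the problem to solving an equation $i\partial_tw=K(t)w$ on the closed interval $[0,1]$. The difficulty lies in that Cauchy problem. In [1] it is solved twice, in $L^2$ and in $H^2$, by parabolic regularization, mollification of the coefficients, local contraction and weak compactness. Uniqueness in $L^2$ rests on a commutator lemma for mollifiers. That lemma applies only for $t>0$, so a further approximation is needed to reach $t=0$.

The other known route is Kato's theory of evolution equations [3, 4], of which Schmid and Griesemer [8] gave a short version. It uses the self-adjointness of $K(t)$, products of the groups generated by the frozen operators, and a separate argument for continuity in $H^2$. Uniqueness of $L^2$ solutions must then be added. For magnetic potentials, Nakamura and Wada [7, Section 3] obtained well-posedness in $H^2$ and $L^2$ by estimating $\|Kw\|_2$, starting from solutions for smoothed potentials supplied by Kato's theory or by parabolic regularization.

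Our ingredients are classical. We use the same estimate of $\|Kw\|_2$, Galerkin's method [5], and Holmgren's idea of testing a rough solution against regular ones. Spectral cutoffs were recently used by Magnot [6] to construct propagators under commutator conditions, which we do not assume. The simplification comes from two observations.

- With a sharp cutoff, approximate solutions with a higher cutoff and exact $L^2$ solutions satisfy the same projected equation. A single identity therefore proves convergence and uniqueness together.
- Duhamel's formula for $Kw$ survives the removal of the cutoff, and it displays the continuity in $H^2$.

The proof thus uses no self-adjointness of $K(t)$, no semigroup theory, no commutator estimate and no extraction of subsequences. It treats $t=0$ like any other time.

Section 2 contains the change of variables and the bounds on $K$. Section 3 solves the Cauchy problem, and Section 4 concludes the proof of Proposition 1.1. Section 5 is a supplement, in which the same cutoff yields Propositions 1.2 and 8.1 of [1]. We do not consider Propositions 1.3 and 8.2 of that paper.

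## 2. Notation and preliminary reductions

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, antilinear in its first argument. A dot denotes a time derivative, and $I=[0,1]$. Equations hold in the sense of distributions, with $A\cdot\nabla u=\nabla\cdot(Au)$.

Under (1.2), with $y=x/t$, the operators $\nabla-iA$ and $i\partial_t$ become
$$iy+t^{-1}(\nabla-iB_*)\qquad\text{and}\qquad i\partial_t+\tfrac12y^2-it^{-1}\big(y\cdot\nabla+\tfrac32\big).$$
This gives (1.3). The kernel of $U(t)$ gives $w_*=F(e^{ix^2/2t}\widetilde u)$, which is (1.4).

For $0<t\le1$ let $(TZ)(t,x)=-t^{-1}Z(1/t,x/t)$, so that
$$\|TZ(t)\|_r=t^{-1+3/r}\|Z(1/t)\|_r,\qquad t\partial_tT=-T(P+1),\qquad t\nabla T=T\nabla. \tag{2.1}$$
We set
$$w(t)=\overline{w_*(1/t)},\qquad B=TA,\qquad \check B=T(x\cdot A),\qquad V=\tfrac12B^2+\check B.$$
Then $B(t)=-B_*(1/t)$ and $\check B=t^{-1}x\cdot B$, and (1.3) becomes
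$$i\partial_tw=K(t)w,\qquad K=-\tfrac12\Delta+L,\qquad L=iB\cdot\nabla+V. \tag{2.2}$$
(The term $\check B$ has the opposite sign in (1.12) of [1]. The sign plays no role.)

Let $\Pi_n$ be the orthogonal projector on the frequencies $|\xi|\le n$, and let $\Pi_\infty=1$.

**Lemma 2.1.** *Under (1.5), $K$ extends to an absolutely continuous function on $I$ with values in the bounded operators from $H^2$ to $L^2$. Each $K(t)$ is symmetric, and for some $a\in L^1(I)$*
$$\|L(t)\phi\|_2\le C\|\phi\|_{H^1},\qquad \|\dot K(t)\phi\|_2\le a(t)\|\phi\|_{H^2}. \tag{2.3}$$
*Moreover, uniformly in $t\in I$ and $1\le n\le\infty$,*
$$\|\phi\|_{H^2}\le C\big(\|\Pi_nK(t)\phi\|_2+\|\phi\|_2\big)\qquad\text{if }\phi=\Pi_n\phi\in H^2. \tag{2.4}$$

**Proof.** By (1.5) and (2.1), $B$ and $\check B$ are bounded and their time derivatives lie in $L^1(I,L^3)$. The same is then true of $V$. After a change on a null set of times, $B(t)-B(s)=\int_s^t\dot B$, and likewise for $V$. These formulas define $B(0)$ and $V(0)$. The uniform bounds and the condition $\nabla\cdot B=0$ then hold for every $t\in I$, which gives symmetry and the first bound in (2.3). Since $H^1\subset L^6$,
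$$\|\dot K\phi\|_2\le\|\dot B\|_3\|\nabla\phi\|_6+\|\dot V\|_3\|\phi\|_6\le C\big(\|\dot B\|_3+\|\dot V\|_3\big)\|\phi\|_{H^2}.$$
Finally, if $\phi=\Pi_n\phi$, then
$$\tfrac12\|\Delta\phi\|_2\le\|\Pi_nK\phi\|_2+\|L\phi\|_2\le\|\Pi_nK\phi\|_2+C\|\phi\|_2^{1/2}\|\phi\|_{H^2}^{1/2},$$
and (2.4) follows. ∎

By duality, $K$ is also norm continuous from $L^2$ to $H^{-2}$. Hence a solution $v\in\mathcal C(J,L^2)$ of (2.2) on an interval $J\subset I$ belongs to $\mathcal C^1(J,H^{-2})$, and $\Pi_nv\in\mathcal C^1(J,L^2)$ for finite $n$.

## 3. The Cauchy problem up to time zero

**Proposition 3.1.** *Assume (1.5). There is a strongly continuous family of unitary operators $S(t,s)$ in $L^2$, $s,t\in I$, with $S(t,\tau)S(\tau,s)=S(t,s)$ and the following properties.*

*(1) If $v\in\mathcal C(J,L^2)$ solves (2.2) on an interval $J\subset I$, then $v(t)=S(t,s)v(s)$ for all $s,t\in J$.*

*(2) For $s\in I$ and $\phi\in L^2$, the function $w=S(\cdot,s)\phi$ solves (2.2) on $I$. If $\phi\in H^2$, then $w\in\mathcal C(I,H^2)\cap\mathcal C^1(I,L^2)$.*

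**Proof.** *Step 1: the $H^2$ bound.* For finite $n$, the operator $K_n(t)=\Pi_nK(t)\Pi_n$ is bounded, symmetric and absolutely continuous in $t$. The ordinary differential equation $i\dot w_n=K_nw_n$ therefore has a unitary propagator $S_n(t,s)$ on the range of $\Pi_n$. We extend it by zero on the orthogonal complement.

Fix $s\in I$ and $\phi\in H^2$, and let $w_n(t)=S_n(t,s)\phi$. The function $z_n=K_nw_n$ satisfies $i\dot z_n=K_nz_n+i\dot K_nw_n$. Since $S_n=S_n\Pi_n$, Duhamel's formula reads
$$S_n(s,t)K(t)w_n(t)=K_n(s)\phi+\int_s^tS_n(s,\tau)\dot K(\tau)w_n(\tau)\,d\tau. \tag{3.1}$$
The left side has norm $\|\Pi_nK(t)w_n(t)\|_2$. By (2.3) and (2.4),
$$\|w_n(t)\|_{H^2}\le C\|\phi\|_{H^2}+C\Big|\int_s^ta(\tau)\|w_n(\tau)\|_{H^2}\,d\tau\Big|.$$
Gronwall's inequality gives, uniformly in $n$, $s$ and $t$,
$$\|w_n(t)\|_{H^2}\le C\|\phi\|_{H^2}. \tag{3.2}$$

*Step 2: convergence and uniqueness.* Let $s\in J$ and let $v\in\mathcal C(J,L^2)$ satisfy the projected equation $i\partial_t\Pi_nv=\Pi_nKv$. Since $w_n=\Pi_nw_n$ and $K$ is symmetric,
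$$\partial_t\langle v,w_n\rangle=i\langle v,Kw_n\rangle-i\langle v,\Pi_nKw_n\rangle=i\langle(1-\Pi_n)v,Kw_n\rangle.$$
Hence, by (3.2),
$$\big|\langle v(t),w_n(t)\rangle-\langle v(s),\Pi_n\phi\rangle\big|\le C\|\phi\|_{H^2}\Big|\int_s^t\|(1-\Pi_n)v(\tau)\|_2\,d\tau\Big|. \tag{3.3}$$

First take $v=w_m$ with $m\ge n$. By (3.2), the right side of (3.3) is at most $Cn^{-2}\|\phi\|_{H^2}^2$. The $L^2$ norms of $w_m$ and $w_n$ are constant, so
$$\|w_m(t)-w_n(t)\|_2^2\le\|(\Pi_m-\Pi_n)\phi\|_2^2+Cn^{-2}\|\phi\|_{H^2}^2.$$
Thus $S_n(t,s)\phi$ converges in $L^2$, uniformly in $(t,s)$. By density this holds for every $\phi\in L^2$. The limit $S(t,s)$ is strongly continuous and isometric, and it satisfies the composition law and $S(s,s)=1$. It is therefore unitary.

Next take for $v$ any solution of (2.2) in $\mathcal C(J,L^2)$. The right side of (3.3) tends to zero by dominated convergence. Hence $\langle v(t),S(t,s)\phi\rangle=\langle v(s),\phi\rangle$ for all $\phi\in H^2$, which proves Part (1).

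*Step 3: continuity in $H^2$.* Let $\phi\in H^2$. By Step 2 and (3.2), $w$ is bounded in $H^2$ and $w_n(t)\to w(t)$ weakly in $H^2$. So $Kw_n\to Kw$ and $\dot Kw_n\to\dot Kw$ weakly in $L^2$, the latter at almost every time. The adjoints $S_n(s,\tau)^*=S_n(\tau,s)$ converge strongly. We may therefore pair (3.1) with a fixed vector and pass to the limit by dominated convergence. This gives
$$K(t)w(t)=S(t,s)\Big\{K(s)\phi+\int_s^tS(s,\tau)\dot K(\tau)w(\tau)\,d\tau\Big\}. \tag{3.4}$$
The right side is continuous in $L^2$. Since $K$ is norm continuous and $w$ is bounded in $H^2$, it follows that $K(t)(w(t')-w(t))\to0$ as $t'\to t$. Then (2.4) with $n=\infty$ shows that $w\in\mathcal C(I,H^2)$.

The weak limit of $w_n(t)=\Pi_n\phi-i\int_s^t\Pi_nKw_n$ is $w(t)=\phi-i\int_s^tKw$. Thus $w\in\mathcal C^1(I,L^2)$ and $w$ solves (2.2). For $\phi\in L^2$, $w$ is a uniform $L^2$ limit of such solutions, and is again a solution. This proves Part (2). ∎

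## 4. Wave operators at the level of $L^2$ and $H^2$

**Proof of Proposition 1.1.** *Part (2).* Let $X$ be $L^2$ or $H^2$, and let $w\in\mathcal C((0,1],X)$ solve (2.2). By Proposition 3.1, $w=S(\cdot,1)w(1)$, and this function belongs to $\mathcal C(I,X)$. So $w$ has a limit $\phi\in X$ at $t=0$, and $w=S(\cdot,0)\phi$ is determined by that limit. Conversely, for every $\phi\in X$, the function $S(\cdot,0)\phi$ is a solution in $\mathcal C(I,X)$ with value $\phi$ at $0$. Since $w_*(t)=\overline{w(1/t)}$, this is Part (2), with $w_+=\overline\phi$.

*Part (1).* The operators $U(1/t)$ are unitary and strongly continuous in $L^2$ and in $H^2$, and they tend strongly to $1$ as $t\to\infty$. By (1.4), Part (1) is equivalent to Part (2), with $w_+=Fu_+$. ∎

## 5. Asymptotics at the level of $H^3$ and $H^4$

Nothing in this section is needed for Proposition 1.1. Let $\phi=\overline{w_+}=\overline{Fu_+}$, $w=S(\cdot,0)\phi$, $W(t)=U(t)\phi$ and $q=w-W$. By (1.4),
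$$F(\widetilde u-u_+)(1/t)=\overline{U(-t)q(t)},\qquad w_*(1/t)-U(-t)w_+=\overline{q(t)}. \tag{5.1}$$
It therefore suffices to estimate $q$ near $t=0$. We define $\Gamma f(t)=-i\int_0^tS(t,\tau)f(\tau)\,d\tau$, and $\Gamma_n$ in the same way with $S_n$.

**Lemma 5.1.** *Let $f:I\to L^2$ be absolutely continuous, with $f(0)=0$. Then $p=\Gamma f$ belongs to $\mathcal C(I,H^2)\cap\mathcal C^1(I,L^2)$, solves $i\dot p=Kp+f$, and satisfies*
$$\dot p=\Gamma(\dot f+\dot Kp),\qquad \|p(t)\|_{H^2}+\|\dot p(t)\|_2\le C\int_0^t\|\dot f\|_2\,d\tau. \tag{5.2}$$
*Moreover (5.2) holds with $\Gamma_n$ in place of $\Gamma$, uniformly in $n$.*

**Proof.** The function $p_n=\Gamma_nf$ satisfies $i\dot p_n=\Pi_n(Kp_n+f)$ and $\dot p_n(0)=0$. Differentiating gives $\dot p_n=\Gamma_n(\dot f+\dot Kp_n)$. Both $\|f(t)\|_2$ and $\|p_n(t)\|_2$ are at most $\int_0^t\|\dot f\|_2$. Hence (2.3), (2.4) and Gronwall's inequality give the estimate for $p_n$.

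Now $p_n(t)\to p(t)$ in $L^2$, and so weakly in $H^2$. Passing to the limit as in Step 3 above, we obtain $Kp+f=i\Gamma(\dot f+\dot Kp)$ and $p(t)=-i\int_0^t(Kp+f)$. The first formula shows that $Kp$ is continuous, and we conclude as in that step. ∎

Through (5.1), the next statement gives Proposition 1.2 of [1].

**Proposition 5.1.** *Assume (1.6). If $\phi\in H^2$, then $\|w-\phi\|_2+\|q\|_2\le Ct$. If $\phi\in H^3$, then $\|q\|_2\le Ct^{3/2}$ and $\|q\|_{H^2}+\|\dot q\|_2\le Ct^{1/2}$.*

**Proof.** The first estimate holds because $w,W\in\mathcal C^1(I,L^2)$. Let $\phi\in H^3$ and $f=LW$. By (2.1),
$$\|B\|_2+\|V\|_2+t\|\dot B\|_2+t\|\dot V\|_2\le Ct^{1/2}.$$
The functions $W$ and $\nabla W$ are bounded, and $\dot W$ is bounded in $H^1$. So $f(0)=0$ and $\|\dot f\|_2\le Ct^{-1/2}$. By Lemma 5.1, $W+\Gamma f$ solves (2.2) with value $\phi$ at $0$. Hence $q=\Gamma f$, and (5.2) gives the result. ∎

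We now suppose that $A$ solves the free wave equation. So does $x\cdot A$, because $\nabla\cdot A=0$. For $Z=A$ or $x\cdot A$, let $(Z_+,\dot Z_+)$ be the Cauchy data at $t=0$. We write $D=x\cdot\nabla$ and $\omega=(-\Delta)^{1/2}$.

**Proposition 5.2.** *Let $0<\lambda,\eta<1$. Assume that for both choices of $Z$, for $j+|\alpha|\le2$, $2\le r\le\infty$, $t\ge1$ and all large $R$,*
$$\|\partial_x^\alpha P^jZ(t)\|_r\le Ct^{-1+2/r}, \tag{5.3}$$
$$\|\partial_x^\alpha D^jZ_+\|_{L^2(|x|>R)}+\|D^j\dot Z_+\|_{L^{6/5}(|x|>R)}+\|\partial_x^{\alpha'}D^j\dot Z_+\|_{L^2(|x|>R)}\le CR^{-\lambda-1/2}. \tag{5.4}$$
*The last term is required only for $\alpha\ne0$, and for one $\alpha'\le\alpha$ with $|\alpha'|=|\alpha|-1$. Let $\phi\in H^5$ be supported in $\Omega=\{x:||x|-1|\ge\eta\}$. Then $q\in\mathcal C((0,1],H^4)\cap\mathcal C^1(I,H^2)\cap\mathcal C^2(I,L^2)$, and for $j=0,1,2$ and $k=2,3,4$,*
$$\|\partial_t^jq\|_2\le Ct^{2+\lambda-j},\qquad\|\dot q\|_{H^2}\le Ct^\lambda,\qquad\|q\|_{H^k}\le Ct^{3+\lambda-k}. \tag{5.5}$$

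Through (5.1), these bounds give the estimates (8.1)–(8.5) of [1], for instance $\|\widetilde u-u_+\|_2\le Ct^{-2-\lambda}$. Together with the uniqueness in Proposition 1.1, this is Proposition 8.1 of [1].

**Proof.** *Step 1: the source term.* This step follows Propositions 7.1 and 7.2 of [1]. The function $P^jZ$ is a free wave with data $(D^jZ_+,(D+1)^j\dot Z_+)$. By Huygens' principle, its values in the region $||x|-t|>\eta t$ depend only on the data in $|x|>\eta t$. Uniformly in $t$, the operators $\cos\omega t$ and $\nabla\omega^{-1}\sin\omega t$ are bounded in $L^2$, and $\omega^{-1}\sin\omega t$ is bounded from $L^{6/5}$ to $L^2$. By (5.4), the $L^2$ norm of $\partial_x^\alpha P^jZ(t)$ in that region is $O(t^{-\lambda-1/2})$.

By (2.1), (5.3) and the Leibniz rule, every space-time derivative $G$ of order $k\le2$ of $B$ or $V$ therefore satisfies
$$\|G\|_r\le Ct^{1/r-k},\qquad\|G\|_{L^2(\Omega)}\le Ct^{1+\lambda-k}. \tag{5.6}$$

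A derivative of order $N\le2$ of $f=LW$ is a sum of terms $G\,U(t)\psi$, where $\psi\in H^{4-2l}$ is a derivative of $\phi$ and $l=N-k$. Expand $U(t)\psi$ by Taylor's formula, with a remainder $O(t^{2-l})$ in $L^2$. The coefficients of the Taylor polynomial, if any, lie in $H^2\subset L^\infty$ and are supported in $\Omega$. The term is thus $O(t^{1+\lambda-k}+t^{2-l-k})$ in $L^2$, and
$$\|\partial_t^j\partial_x^\alpha f\|_2\le Ct^{1+\lambda-j-|\alpha|},\qquad j+|\alpha|\le2. \tag{5.7}$$

*Step 2: time derivatives.* As before $q=\Gamma f$, so $\|q\|_2\le Ct^{2+\lambda}$. Lemma 5.1 gives $\|q\|_{H^2}+\|\dot q\|_2\le Ct^{1+\lambda}$, and the same bound for $q_n=\Gamma_nf$. By (5.6) with $r=3$, $\dot K$ and $\ddot K$ are $O(t^{-2/3})$ and $O(t^{-5/3})$ from $H^2$ to $L^2$. Hence $g_n=\dot f+\dot Kq_n$ vanishes at $t=0$, and
$$\|\dot g_n\|_2\le Ct^{\lambda-1}+Ct^{-2/3}\|\dot q_n\|_{H^2}.$$
Since $\dot q_n=\Gamma_ng_n$, (5.2) and Gronwall's inequality give $\|\dot q_n\|_{H^2}\le Ct^\lambda$. This bound passes to the weak limit $\dot q$. Consequently $g=\dot f+\dot Kq$ is absolutely continuous, with $g(0)=0$ and $\|\dot g\|_2\le Ct^{\lambda-1}$. Lemma 5.1 applied to $\dot q=\Gamma g$ gives $\dot q\in\mathcal C(I,H^2)\cap\mathcal C^1(I,L^2)$ and $\|\ddot q\|_2\le Ct^\lambda$.

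*Step 3: space derivatives.* We have $\Delta q=2(Lq+f-i\dot q)$, and by (5.6)
$$\|Lq\|_{H^1}\le Ct^{-1}\|q\|_{H^2},\qquad\|Lq\|_{H^2}\le C\big(\|q\|_{H^3}+t^{-2}\|q\|_{H^2}\big).$$
With (5.7), this gives (5.5) for $k=3$ and then for $k=4$. By interpolation, $w\in\mathcal C((0,1],H^3)$.

It remains to prove continuity in $H^4$. The function $\omega^{-1}\sin(\omega h)\dot Z(1)=Z(1+h)-\cos(\omega h)Z(1)$ is bounded in $H^2$ for $0\le h\le1$. Integrating its squared norm over $h$ shows that $\dot Z(1)\in H^1$, so $Z$ is continuous in $H^2$. Since $H^2$ is an algebra, $B$, $V$ and $Lq+f=Lw$ belong to $\mathcal C((0,1],H^2)$. The equation for $\Delta q$ then gives $q\in\mathcal C((0,1],H^4)$. ∎

## References

[1] J. Ginibre, G. Velo, Scattering theory for the Schrödinger equation in some external time dependent magnetic fields, J. Differential Equations 215 (2005), 108–177. Numbers refer to arXiv:math/0401355.

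[2] J. Ginibre, G. Velo, Long range scattering and modified wave operators for the Maxwell–Schrödinger system I and II, arXiv:math/0206267 and arXiv:math/0606710.

[3] T. Kato, Integration of the equation of evolution in a Banach space, J. Math. Soc. Japan 5 (1953), 208–234.

[4] T. Kato, Linear evolution equations of "hyperbolic" type, J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241–258.

[5] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972, Chapter 3.

[6] J.-P. Magnot, Spectral cut-off oscillatory integrals for non-autonomous Hamiltonian evolution equations, arXiv:2605.26899.

[7] M. Nakamura, T. Wada, Local well-posedness for the Maxwell–Schrödinger equation, Math. Ann. 332 (2005), 565–604; arXiv:math/0304486.

[8] J. Schmid, M. Griesemer, Well-posedness of non-autonomous linear evolution equations in uniformly convex spaces, arXiv:1501.06092.
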